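\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\vac}{\mathbf 1}
\newcommand{\Hom}{\operatorname{Hom}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\Large\bf Supersymmetry and partition functions of lattice\\[3pt] vertex operator superalgebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The proposal of Bae, Duan and Lee that the Ramond energy bound implies supersymmetry for rational conformal field theories without free fermions is disproved. It is also shown that, for every $g$, supersymmetry is not determined by the partition functions of genus at most $g$.
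\end{abstract}

\section{Introduction}

The subject of this paper is whether $N=1$ supersymmetry of a unitary rational vertex operator superalgebra can be recognized from its spectrum. Using lattice vertex operator superalgebras and abelian orbifolds of free fermions, we show that it cannot. This answers in the negative the question in the title of \cite{BDL}.

The question comes from the Ramond relation $G_0^2=L(0)-c/24$. In a unitary supersymmetric theory this relation bounds the Ramond weights from below by $c/24$. It also makes the supertrace of $q^{L(0)-c/24}$ on the Ramond sector a constant, the Witten index \cite{W}. Bae, Duan and Lee \cite{BDL} used the congruence property of characters to show that, for a rational theory, the energy bound alone makes this supertrace constant. They proposed that a rational theory without free fermions which obeys the bound is supersymmetric.

The energy bound, the constancy of the index and the presence of a primary vector of weight $3/2$ are now known as the supersymmetry conditions. They have been used to search for supersymmetric theories among solutions of modular differential equations \cite{BDLLS}, fermionized WZW models \cite{BL}, and theories built from codes and their orbifolds \cite{KY1}, \cite{KNO}, \cite{KY2}. They are much easier to check than the quadratic equations which define a supercurrent.

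Supercurrents have been constructed in many cases. Examples are the Conway module \cite{D} and the lattice theories attached to self-dual ternary codes \cite{GJ}. The closest earlier work is that of Johnson-Freyd \cite{J}, on superalgebras whose even part is a simply connected WZW algebra and whose odd part has lowest weight $3/2$. He found that all such superalgebras with constant Ramond supertraces are supersymmetric, except possibly those with even part $E_{7,2}$ or $E_{8,2}$. He conjectured that these two are not. To our knowledge this is open, and no theory without free fermions has been proved to satisfy the supersymmetry conditions and to have no supercurrent.

We prove two results. (1) There is an indecomposable odd unimodular lattice of rank $24$ whose vertex operator superalgebra has no free fermions, satisfies the supersymmetry conditions with index $384$, and has no supercurrent. No lattice of smaller rank gives such an example with nonzero index. (2) For every $g\geq1$ there are two odd unimodular lattices whose vertex operator superalgebras have no free fermions and have the same partition functions in every genus at most $g$ and every spin structure, while exactly one of the two is supersymmetric. The second result shows that the proposal cannot be repaired by imposing further conditions on partition functions of bounded genus.

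The first result follows from a linear condition on the vectors of norm $3$. Both lattices in the second result satisfy this linear condition, and they are separated by an arithmetic obstruction. To a configuration of points in a binary vector space we attach a unimodular lattice. Its vertex operator superalgebra and a free fermion algebra have a common fixed point subalgebra under finite abelian groups, and this subalgebra contains the whole weight $3/2$ space of the lattice theory. We can therefore use the description of free fermion supercurrents in \cite{GO}, \cite{ABKW}. For a configuration without triangles, a supercurrent exists exactly when a certain linear system has a nonnegative integral solution. The supersymmetry conditions hold as soon as it has a nonnegative real solution. The equality of partition functions comes from a switching argument in the spirit of Sunada \cite{S}, with a use of even and odd subsets similar to that in \cite{CFI}.

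In Section 2 we recall lattice vertex operator superalgebras and their partition functions, and derive the linear condition. Section 3 treats the lattice of rank $24$. In Section 4 we define the lattices $L(P)$, compute their theta series and give the criterion for supersymmetry. The pairs of lattices are constructed in Section 5, which ends with the main theorem. We refer to \cite{K} for lattice and free fermion vertex superalgebras, and to \cite{CS} for lattices.

\section{Lattice vertex operator superalgebras}

Let $V$ be a vertex operator superalgebra with Virasoro vector $\omega$ and central charge $c$, and write $Y(v,z)=\sum_n v_nz^{-n-1}$. A \emph{supercurrent} is an odd primary vector $\tau$ of weight $3/2$ such that
\begin{equation}\label{super}
\tau_0\tau=2\omega,\qquad \tau_1\tau=0,\qquad \tau_2\tau=\frac{2c}{3}\vac .
\end{equation}
We call $V$ \emph{supersymmetric} if it has a supercurrent. The supercurrents constructed below are real for the standard unitary structure. Our nonexistence results do not assume reality.

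Let $L$ be a positive definite odd unimodular lattice of rank $n$. The norm of $\lambda\in L$ is $(\lambda,\lambda)$. The vertex operator superalgebra $V_L=\bigoplus_{\lambda\in L}M(1)\otimes e^\lambda$ is unitary, rational and holomorphic of central charge $n$. Its Virasoro vector is $\omega=\frac12\sum_ih_i(-1)^2\vac$, where $\{h_i\}$ is an orthonormal basis of $\R\otimes L$. The vector $e^\lambda$ is primary of weight $(\lambda,\lambda)/2$.

Fix a characteristic vector $w\in L$, so that $(w,x)\equiv(x,x)\pmod 2$ for all $x\in L$. The Ramond module is $V_{L+w/2}$, and we give $M(1)\otimes e^{x+w/2}$ the parity of $(x,x)$. For $a,b\in\{0,1\}^g$ and $\Omega$ in the Siegel upper half space of degree $g$, set
\begin{equation}\label{theta}
\Theta_L^{(g)}[a,b]=\sum_{x\in L^g}(-1)^{\sum_jb_j(x_j,x_j)}
\exp\Big(\pi i\sum_{j,k}\Omega_{jk}\big(x_j+\tfrac{a_j}{2}w,\ x_k+\tfrac{a_k}{2}w\big)\Big).
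\end{equation}
Another choice of $w$ changes this series at most by a sign. The partition function of $V_L$ on a surface of genus $g$ with period matrix $\Omega$ and spin structure $(a,b)$ is (\ref{theta}) times a factor which depends on $L$ only through $n$ (cf.\ \cite{AMV}). Accordingly, all statements about partition functions will be proved as statements about (\ref{theta}). For $g=1$, the four functions $\Theta^{(1)}_L[a,b]/\eta^n$ are the traces ($b=0$) and supertraces ($b=1$) of $q^{L(0)-c/24}$ on $V_L$ ($a=0$) and on $V_{L+w/2}$ ($a=1$).

We list the absence of free fermions together with the supersymmetry conditions of \cite{BDL}, \cite{KY1}.
\begin{itemize}
\item[(S0)] $(V_L)_{1/2}=0$. That is, $L$ has no vector of norm $1$.
\item[(S1)] $V_L$ has a nonzero primary vector of weight $3/2$. Given (S0), this says that $L$ has a vector of norm $3$.
\item[(S2)] All Ramond weights are at least $c/24$. That is, all vectors of $L+w/2$ have norm at least $n/12$.
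\item[(S3)] $\Theta^{(1)}_L[1,1]/\eta^n$ is a constant, called the \emph{index}.
\end{itemize}
These four conditions depend only on the genus one partition functions. They are preserved by orthogonal sums, and the index is multiplicative.

We add one more condition. Write $\lambda\otimes\lambda$ for the operator $h\mapsto(\lambda,h)\lambda$ on $\C\otimes L$.
\begin{itemize}
\item[(S4)] The identity is a linear combination of the operators $\lambda\otimes\lambda$ with $\lambda\in L$ of norm $3$.
\end{itemize}
The next lemma refines the observation, used in \cite[Section 2.3]{J}, that a supercurrent must couple to every factor of the current algebra.

\begin{lem}\label{linear}
If $V_L$ satisfies {\rm(S0)} and is supersymmetric, then it satisfies {\rm(S4)}.
\end{lem}

\begin{proof}
By (S0), a supercurrent is a linear combination of vectors $e^\lambda$ with $(\lambda,\lambda)=3$. Only the products $(e^\lambda)_0e^{-\lambda}$ contribute to the component of $\tau_0\tau$ in $M(1)\otimes e^0$. Each of them is a multiple of $(\lambda(-1)^2+\lambda(-2))\vac$. Comparing the quadratic terms in $\tau_0\tau=2\omega$ gives
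\[
\sum_\lambda p_\lambda\,\lambda(-1)^2\vac=\sum_ih_i(-1)^2\vac
\]
for some $p_\lambda\in\C$. This is (S4).
\end{proof}

We use the Jacobi theta constants $\theta_2,\theta_3,\theta_4$, which satisfy
\begin{equation}\label{jacobi}
\theta_3^4=\theta_2^4+\theta_4^4,\qquad \theta_2\theta_3\theta_4=2\eta^3 .
\end{equation}

\section{The vertex operator superalgebra $V_\Lambda$}

We now give the example of central charge $24$. Let $e_1,e_2,\dots$ denote standard basis vectors, and let $D_n$ be the lattice of vectors in $\Z^n$ with even coordinate sum. Its dual lattice consists of the trivial coset, the vector coset $e_1+D_n$ and two spinor cosets. Their minimal norms are $0$, $1$ and $n/4$, and their theta series are $(\theta_3^n+\theta_4^n)/2$, $(\theta_3^n-\theta_4^n)/2$ and $\theta_2^n/2$, respectively.

In $\R^{16}\oplus\R^8$ set
\[
\alpha=\big(e_1;\tfrac12,\dots,\tfrac12\big),\qquad
\beta=\big(\tfrac12,\dots,\tfrac12;e_1\big),\qquad
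\Lambda=(D_{16}\oplus D_8)+\Z\alpha+\Z\beta .
\]
The vectors $\alpha,\beta$ lie in the dual of $D_{16}\oplus D_8$, and $(\alpha,\alpha)=3$, $(\beta,\beta)=5$, $(\alpha,\beta)=1$. The sublattice $D_{16}\oplus D_8$ has determinant $16$ and index $4$. Hence $\Lambda$ is odd and unimodular, and $w=(2e_1;2e_1)$ is a characteristic vector.

\begin{prop}\label{rank24}
The lattice $\Lambda$ is indecomposable. The superalgebra $V_\Lambda$ satisfies {\rm(S0)--(S3)} with index $384$, and is not supersymmetric.
\end{prop}

\begin{proof}
The lattice $D_{16}\oplus D_8$ is even, and the cosets of $\alpha,\beta,\alpha+\beta$ have minimal norms $3,5,6$. This proves (S0) and (S1). It also shows that every vector $(x;y)\in\Lambda$ of norm $3$ has
\begin{equation}\label{split}
(x,x)=1,\qquad (y,y)=2 .
\end{equation}

By (S0), a vector of norm $2$ or $3$ lies in a single summand of any orthogonal decomposition of $\Lambda$. The root systems $D_{16}$ and $D_8$ are irreducible and $\alpha$ is orthogonal to neither. So one summand has rank $24$, and $\Lambda$ is indecomposable.

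The set $\Lambda+w/2$ consists of the cosets of $w/2$, $w/2+\alpha$, $w/2+\beta$ and $w/2+\alpha+\beta$. Their types are
\[
(\text{vector},\text{vector}),\quad(\text{trivial},\text{spinor}),\quad
(\text{spinor},\text{trivial}),\quad(\text{spinor},\text{spinor}).
\]
Their minimal norms are $2,2,4,6$, which gives (S2). They enter the supertrace with signs $+,-,-,+$. Put $A=\theta_3^8$, $B=\theta_4^8$ and $C=\theta_2^8$. Then
\begin{align*}
4\,\Theta^{(1)}_\Lambda[1,1]&=(A^2-B^2)(A-B)-(A^2+B^2)C-C^2(A+B)+C^3\\
&=(A+B+C)(A^2+B^2+C^2-2AB-2BC-2CA)+6ABC .
\end{align*}
By (\ref{jacobi}), the quadratic factor in the last line vanishes and $ABC=256\,\eta^{24}$. Thus (S3) holds with index $384$.

Let $Q$ be the operator which is $2$ on $\R^{16}$ and $-1$ on $\R^8$. By (\ref{split}), $\operatorname{tr}\big(Q(\lambda\otimes\lambda)\big)=0$ for every $\lambda$ of norm $3$. But $\operatorname{tr}Q=24$. So (S4) fails, and Lemma \ref{linear} shows that there is no supercurrent.
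\end{proof}

\section{The vertex operator superalgebras $V_{L(P)}$}

In this section we study a family of lattices for which supersymmetry can be decided exactly.

A \emph{configuration} $P=(U,m)$ consists of a nonzero finite vector space $U$ over $\F_2$ and a function $m:U\to16\Z_{\geq0}$ such that $m(0)=0$ and the support of $m$ spans $U$. The elements of the support are the \emph{points}, and $m(u)$ is the \emph{multiplicity} of $u$. A \emph{line} is a set of three points with sum $0$. We call $P$ \emph{triangle-free} if any three distinct points which are pairwise collinear form a line. A \emph{cover} of $P$ is a family of nonnegative real numbers $x_\ell$, indexed by the lines, such that
\begin{equation}\label{cover}
\sum_{\ell\ni u}x_\ell=2m(u)\qquad\text{for every point }u .
\end{equation}
It is \emph{integral} if all $x_\ell$ are integers.

Set $n=\sum_um(u)$, and list the points as $u_1,\dots,u_n$ with $u$ repeated $m(u)$ times. For $f\in U^*$ let $c_f\in\{0,1\}^n\subset\Z^n$ have coordinates $f(u_i)$. Define
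\[
M=\Big\{y\in\Z^n\ \Big|\ \sum_iy_iu_i=0\Big\},\qquad
L(P)=\bigcup_{f\in U^*}\big(\tfrac12c_f+M\big).
\]

\begin{lem}\label{lattice}
$L(P)$ is a unimodular lattice with characteristic vector $w=(1,\dots,1)$. It has no vector of norm $1$. Its vectors of norm $3$ are the $\pm e_i\pm e_j\pm e_k$ for which $\{u_i,u_j,u_k\}$ is a line.
\end{lem}

\begin{proof}
Consider the vectors in $\{0,1\}^n$ whose $i$th coordinate depends only on $u_i$. Since all multiplicities are divisible by $16$, these vectors lie in $M$ and their inner products lie in $16\Z$. They include $w$, $c_f$ and $\frac12(c_f+c_{f'}-c_{f+f'})$. Hence $L(P)$ is a lattice. We also have $(c_f,y)\in2\Z$ for $y\in M$. So $L(P)$ is integral, and for $x=\frac12c_f+y$ with $y\in M$,
\begin{equation}\label{parity}
(x,x)\equiv(y,y)\equiv(w,y)\equiv(w,x)\pmod 2 .
\end{equation}
The points span $U$, so $[\Z^n:M]=|U|=[L(P):M]$. Thus $L(P)$ is unimodular.

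A vector of $L(P)$ outside $M$ has at least $16$ coordinates in $\frac12+\Z$, so its norm is at least $4$. The remaining assertions follow from the definition of $M$, because the points are nonzero.
\end{proof}

We always use this $w$. For $a,b,s,t\in\{0,1\}^g$ put
\[
\vartheta_{a,b}(s,t)=\sum_{y\in\Z^g}(-1)^{y\cdot(t+b)}
\exp\Big(\pi i\,\big(y+\tfrac{s+a}{2}\big)^T\Omega\,\big(y+\tfrac{s+a}{2}\big)\Big).
\]
We regard $\vartheta_{a,b}$ as a function of $(s,t)\in\F_2^{2g}$.

\begin{lem}\label{formula}
We have
\[
\Theta^{(g)}_{L(P)}[a,b]=|U|^{-g}\sum_{F\in\Hom(U,\F_2^{2g})}\ \prod_{i=1}^n\vartheta_{a,b}(F(u_i)).
\]
\end{lem}

\begin{proof}
In (\ref{theta}) write $x_j=\frac12c_{f_j}+y_j$ with $f_j\in U^*$ and $y_j\in M$. By (\ref{parity}), the sign is $(-1)^{\sum_jb_j(w,y_j)}$. Now let $y_j$ run over $\Z^n$ and insert the characteristic function of $M$, which is
\[
|U|^{-1}\sum_{f_j'\in U^*}(-1)^{(c_{f'_j},\,y_j)} .
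\]
For fixed $F=(f_1,\dots,f_g,f_1',\dots,f_g')$, the sum over the $y_j$ factors over the $n$ coordinates. The $i$th factor is $\vartheta_{a,b}(F(u_i))$.
\end{proof}

A real cover is enough for all the conditions of Section 2.

\begin{prop}\label{real}
If $P$ has a cover, then $V_{L(P)}$ satisfies {\rm(S0)--(S4)}. Its index is $2^{n/3}\nu/|U|$, where $\nu$ is the number of linear maps $U\to\F_2^2$ which vanish at no point.
\end{prop}

\begin{proof}
Summing (\ref{cover}) over all points gives $\sum_\ell x_\ell=2n/3$. In particular there is a line. By Lemma \ref{lattice}, $L(P)$ is odd and satisfies (S0) and (S1).

Let $f\in U^*$. Every line contains a point at which $f$ vanishes. Summing (\ref{cover}) over these points shows that $f(u_i)=0$ for at least $n/3$ indices $i$. At these indices the coordinates of a vector in $\frac12(c_f+w)+M$ lie in $\frac12+\Z$. So its norm is at least $n/12$, and (S2) holds.

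For $g=1$, the values of $\vartheta_{1,1}$ at $(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$ are $0,\theta_2,-\theta_4,\theta_3$. So only the maps $F$ which vanish at no point contribute in Lemma \ref{formula}. Such a map takes each nonzero value exactly once on every line. By (\ref{cover}), each nonzero value occurs $n/3$ times among the $F(u_i)$. As $n/3$ is even, the contribution of $F$ is $(\theta_2\theta_3\theta_4)^{n/3}=2^{n/3}\eta^n$. This proves (S3) and the formula for the index.

Let $\Pi_u$ be the orthogonal projection onto the span of the $e_i$ with $u_i=u$. The average of $\lambda\otimes\lambda$ over the norm $3$ vectors belonging to a line $\ell$ is $\sum_{u\in\ell}\Pi_u/m(u)$. Multiplying by $x_\ell/2$ and summing over $\ell$ gives $\sum_u\Pi_u$, which is the identity. This is (S4).
\end{proof}

We now turn to supercurrents. The superalgebra $V_M$ is the fixed point subalgebra of $V_{L(P)}$ under the character group of $L(P)/M$. It has the same Virasoro vector as $V_{L(P)}$, and by Lemma \ref{lattice} the same weight $3/2$ space. Hence $V_{L(P)}$ and $V_M$ have the same supercurrents.

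We can also regard $V_M$ as the fixed point subalgebra of $V_{\Z^n}$ under the character group of $\Z^n/M\cong U$. By the boson-fermion correspondence \cite{K}, $V_{\Z^n}$ is the free fermion algebra generated by
\[
R=\bigoplus_uR_u,\qquad R_u=\operatorname{span}\{e^{e_i},e^{-e_i}\mid u_i=u\}.
\]
This sum is orthogonal and $\dim R_u=2m(u)$. If we give $R_u$ the degree $u\in U$, then $V_M$ is the part of degree $0$. Choose a real orthonormal basis $\{\psi_\alpha\mid\alpha\in I_u\}$ of each $R_u$, so that $\psi_\alpha(z)\psi_\beta(0)\sim\delta_{\alpha\beta}/z$. No fermion has degree $0$. So the vectors of weight $3/2$ in $V_M$ are the normally ordered products
\[
\tau=\sqrt{-1}\sum_{\alpha<\beta<\gamma}f_{\alpha\beta\gamma}\,\psi_\alpha\psi_\beta\psi_\gamma ,
\]
where $f$ is an alternating tensor and $f_{\alpha\beta\gamma}=0$ unless the three degrees form a line.

We recall the following consequence of Wick's theorem \cite{GO}, \cite{ABKW}. Such a vector $\tau$ is a supercurrent if and only if, for all indices,
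\begin{gather}
\sum_\mu\big(f_{\mu\alpha\beta}f_{\mu\gamma\delta}+f_{\mu\alpha\gamma}f_{\mu\delta\beta}+f_{\mu\alpha\delta}f_{\mu\beta\gamma}\big)=0,\label{quartic}\\
\sum_{\gamma<\delta}f_{\alpha\gamma\delta}f_{\beta\gamma\delta}=\delta_{\alpha\beta}.\label{quadratic}
\end{gather}
These are the parts of $\tau_0\tau=2\omega$ which are quartic and quadratic in the fermions. The other two equations in (\ref{super}) follow from (\ref{quadratic}).

\begin{prop}\label{integral}
Let $P$ be triangle-free. Then $V_{L(P)}$ is supersymmetric if and only if $P$ has an integral cover.
\end{prop}

\begin{proof}
Given an integral cover, we can partition the $2n$ indices into triples so that exactly $x_\ell$ triples have degrees forming the line $\ell$. Let $f$ be $1$ on each of these triples, taken in increasing order, and $0$ on all other increasing triples. Then (\ref{quartic}) and (\ref{quadratic}) hold.

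Conversely, let $f$ define a supercurrent. For a line $\ell=\{u,a,b\}$ define a matrix $K_{\ell,u}$, with rows and columns indexed by $I_u$, by
\[
(K_{\ell,u})_{\mu\mu'}=\sum_{\alpha\in I_a,\ \beta\in I_b}f_{\mu\alpha\beta}f_{\mu'\alpha\beta}.
\]
Equation (\ref{quadratic}) gives
\begin{equation}\label{resolution}
\sum_{\ell\ni u}K_{\ell,u}=1 .
\end{equation}

Let $\ell'=\{u,a',b'\}$ be another line through $u$. If $a+a'$ were a point, then $u,a,a'$ would be pairwise collinear without forming a line. So $a+a'$ is not a point, and likewise $a+b'$ is not a point. Take $\alpha\in I_a$, $\beta\in I_b$, $\gamma\in I_{a'}$ and $\delta\in I_{b'}$ in (\ref{quartic}). Then $f_{\mu\alpha\gamma}=f_{\mu\alpha\delta}=0$ for all $\mu$, and we are left with
\[
\sum_{\mu\in I_u}f_{\mu\alpha\beta}f_{\mu\gamma\delta}=0 .
\]
Hence $K_{\ell,u}K_{\ell',u}=0$. Multiplying (\ref{resolution}) by $K_{\ell,u}$, we see that $K_{\ell,u}$ is idempotent. Its trace
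\[
x_\ell=\sum_{\mu\in I_u,\ \alpha\in I_a,\ \beta\in I_b}f_{\mu\alpha\beta}^2
\]
is therefore a nonnegative integer. This expression does not depend on the choice of $u\in\ell$. Taking the trace of (\ref{resolution}) gives (\ref{cover}).
\end{proof}

\section{Supersymmetry and partition functions}

We now construct the pairs of lattices and prove the main theorem. Fix $g\geq1$ and set
\[
H=\F_2^{2g+1},\qquad X=H\setminus\{0\},\qquad N=|X| .
\]
Note that $N$ is odd. Let $J$ be the disjoint union of $\Z/5\Z$ and $X$. Let $E$ be the binary vector space with basis $q_i$ $(i\in\Z/5\Z)$ and $a_j$ $(j\in J)$. We call the $q_i$ \emph{labels}.

To each $j\in J$ we attach a word $(r_1,r_2,r_3,r_4)$ of four distinct labels:
\[
(q_j,q_{j+1},q_{j+3},q_{j+2})\quad\text{if }j\in\Z/5\Z,\qquad\quad
(q_0,q_1,q_2,q_3)\quad\text{if }j\in X .
\]
Extend it by $r_{k+4}=r_k$, and put
\[
v_{j,k}=a_j+r_1+\cdots+r_k\qquad(0\leq k\leq8).
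\]
Then $v_{j,8}=v_{j,0}$, and we view $v_{j,0},\dots,v_{j,7}$ as the vertices of an octagon. Its $k$th edge joins $v_{j,k-1}$ to $v_{j,k}$ and has label $r_k$. The sum of two vertices at distance $d\leq4$ is a sum of $d$ distinct labels.

For $S\subseteq X$ we define a family $B_S$ of vectors in $E\oplus H$, which we call a \emph{block}. It consists of the labels $q_0,q_1,q_2,q_3,q_4$ with multiplicities
\begin{equation}\label{mult}
16\cdot5,\quad 16(2N+3),\quad 16\cdot5,\quad 16(2N+3),\quad 16\cdot4 ,
\end{equation}
and of the following vertices, for $j\in J$ and $0\leq k\leq 7$, each with multiplicity $16$:
\[
v^S_{j,k}=\begin{cases}v_{j,k}+j&\text{if } j\in S\text{ and }k\in\{1,2\},\\ v_{j,k}&\text{otherwise.}\end{cases}
\]
In the first case $j$ is regarded as a vector of $H$.

For $\epsilon\in\{0,1\}$ let
\[
U_\epsilon=H\oplus\bigoplus_{\substack{S\subseteq X\\ |S|\equiv\epsilon\ (\mathrm{mod}\ 2)}}E_S ,
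\]
where each $E_S$ is a copy of $E$. Let $P_\epsilon$ be the union of the blocks $B_S\subset E_S\oplus H$. The labels and the vertices $v^S_{j,0}$ span $E_S$. If $j\in S$, then $j=v^S_{j,0}+v^S_{j,1}+q_0$. Every $j\in X$ lies in subsets of both parities, so $P_\epsilon$ spans $U_\epsilon$ and is a configuration. Both $P_0$ and $P_1$ have $2^{N-1}$ blocks. Thus $|U_0|=|U_1|$, and both have total multiplicity $96(N+5)2^N$.

\begin{lem}\label{lines}
The lines of $P_\epsilon$ are the triples formed, within one block $B_S$, by the two ends of an edge and its label, except that the first and third edges of the octagons $j\in S$ do not give lines. Moreover, $P_\epsilon$ is triangle-free.
\end{lem}

\begin{proof}
Every point has a nonzero component in exactly one $E_S$. So no block contains exactly one point of a line, and every line lies in a single block. Each $a_j$ must occur an even number of times in a line, and the labels are linearly independent. Hence a line consists of two vertices of the same octagon and one label. The sum of two such vertices is a label exactly when they are adjacent and have the same component in $H$. This proves the first assertion.

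Consider three distinct pairwise collinear points. Two labels are never collinear, and an octagon has no three pairwise adjacent vertices. So the three points are two adjacent vertices $v,v'$ and a label $r$, which occurs on an edge at $v$ and on an edge at $v'$. Any three consecutive edges have distinct labels. Therefore $r$ is the label of the edge $vv'$, and the three points form a line.
\end{proof}

\begin{lem}\label{covers}
The configuration $P_0$ has an integral cover. The configuration $P_1$ has a cover, but no integral cover.
\end{lem}

\begin{proof}
By Lemma \ref{lines} we can solve (\ref{cover}) in each block $B_S$ separately. We regard a cover as a system of weights on the edges, with weight $0$ on the edges which do not give lines.

The equations at the vertices say that consecutive edges have total weight $32$. So in the $j$th octagon the odd edges have a common weight $t_j$ and the even edges have weight $32-t_j$, where
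\[
0\leq t_j\leq32,\qquad t_j=0\ \text{ for } j\in S .
\]
Put $T=\sum_{j\in X}t_j$. The five octagons indexed by $\Z/5\Z$ contribute
\[
2t_i+2t_{i+2}+2(32-t_{i+3})+2(32-t_{i+4})
\]
to the left side of (\ref{cover}) at $q_i$. The octagons indexed by $X$ contribute $2T$ at $q_0$ and $q_2$, contribute $64N-2T$ at $q_1$ and $q_3$, and contribute nothing at $q_4$. By (\ref{mult}), the equations at the labels are
\begin{equation}\label{system}
t_i+t_{i+2}-t_{i+3}-t_{i+4}=\sigma_i(16-T)\qquad(i\in\Z/5\Z),
\end{equation}
where $(\sigma_0,\dots,\sigma_4)=(1,-1,1,-1,0)$.

Suppose that $S\neq X$, and choose $j_0\in X\setminus S$. Taking $t_0=\cdots=t_4=t_{j_0}=16$ and all other $t_j$ equal to $0$ gives an integral solution.

Suppose that $S=X$. Then $T=0$, and
\[
(t_0,t_1,t_2,t_3,t_4)=\Big(16,\ \frac{64}5,\ \frac{128}5,\ \frac{32}5,\ \frac{96}5\Big)
\]
is a solution in the required range. Assume that there is an integral solution. Multiply (\ref{system}) by $i$ and sum over $i$ modulo $5$. The coefficient of $t_i$ on the left is
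\[
i+(i-2)-(i-3)-(i-4)\equiv0\pmod5 .
\]
The right side is $16(-1+2-3)=-32$, which is not divisible by $5$. This is a contradiction.

Since $N$ is odd, the block $B_X$ occurs in $P_1$ and not in $P_0$. The lemma follows.
\end{proof}

\begin{lem}\label{equal}
For $1\leq h\leq g$ and all $a,b\in\{0,1\}^h$ we have $\Theta^{(h)}_{L(P_0)}[a,b]=\Theta^{(h)}_{L(P_1)}[a,b]$.
\end{lem}

\begin{proof}
A linear map $U_\epsilon\to\F_2^{2h}$ consists of a linear map $\phi:H\to\F_2^{2h}$ and one linear map $E\to\F_2^{2h}$ for each block. Put
\[
Z_S(\phi)=\sum_{F\in\Hom(E,\F_2^{2h})}\ \prod_{u\in B_S}\vartheta_{a,b}\big((F\oplus\phi)(u)\big),
\]
where the product is taken with multiplicities. By Lemma \ref{formula},
\begin{equation}\label{product}
\Theta^{(h)}_{L(P_\epsilon)}[a,b]=|U_\epsilon|^{-h}\sum_\phi\ \prod_{|S|\equiv\epsilon\ (\mathrm{mod}\ 2)}Z_S(\phi).
\end{equation}

Fix $\phi$. Since $\dim H>2h$, there is $j\in X$ with $\phi(j)=0$. Let $S'$ be the symmetric difference of $S$ and $\{j\}$. The block $B_{S'}$ is obtained from $B_S$ by adding $j$ to two vertices, so $Z_{S'}(\phi)=Z_S(\phi)$. The map $S\mapsto S'$ is a bijection from the even subsets of $X$ to the odd ones. Hence the product in (\ref{product}) does not depend on $\epsilon$. As $|U_0|=|U_1|$, the two theta series agree.
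\end{proof}

\begin{thm}\label{main}
{\rm(1)} There is an odd unimodular lattice $L$ of rank $n$ such that $V_L$ satisfies {\rm(S0)--(S3)}, has nonzero index and is not supersymmetric if and only if $n=12k$ with $k\geq2$.

{\rm(2)} For every $g\geq1$ there are odd unimodular lattices $L_0$ and $L_1$ of the same rank such that $V_{L_0}$ is supersymmetric, $V_{L_1}$ is not supersymmetric, and the two have the same partition functions in every genus at most $g$ and every spin structure. Moreover, both satisfy {\rm(S0)--(S4)} and have nonzero index.
\end{thm}

\begin{proof}
(1) Let $D_{12}^+$ be the union of $D_{12}$ and a spinor coset, with characteristic vector $2e_1$. Its Ramond vectors form the vector coset and the other spinor coset. It satisfies (S0)--(S2), and by (\ref{jacobi}) it satisfies (S3) with index
\[
(\theta_3^{12}-\theta_4^{12}-\theta_2^{12})/2\eta^{12}=24 .
\]
For $k\geq2$ let $L=\Lambda\oplus(D_{12}^+)^{\oplus(k-2)}$. By Proposition \ref{rank24}, $V_L$ satisfies (S0)--(S3) with index $384\cdot24^{k-2}$. Every vector of norm $3$ in $L$ lies in a single summand. So the operator $Q$ in the proof of Proposition \ref{rank24}, extended by zero, shows that (S4) fails. By Lemma \ref{linear}, $V_L$ is not supersymmetric.

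Conversely, a nonzero index requires a Ramond vector of weight $n/24$. By (S2), $L+w/2$ then contains a vector of norm $n/12$, so $L$ has a characteristic vector of norm $n/3$. The norm of a characteristic vector is congruent to $n$ modulo $8$, and hence $12$ divides $n$. The only unimodular lattice of rank $12$ without vectors of norm $1$ is $D_{12}^+$ \cite[Chapter 16]{CS}, and $V_{D_{12}^+}$ is supersymmetric \cite{D}. So $n\geq24$.

(2) Take $L_\epsilon=L(P_\epsilon)$. By Lemmas \ref{lines} and \ref{covers} and Proposition \ref{integral}, $V_{L_0}$ is supersymmetric and $V_{L_1}$ is not. Their partition functions agree up to genus $g$ by Lemma \ref{equal}. Both configurations have covers, so (S0)--(S4) hold by Proposition \ref{real}. Finally, consider the linear map $U_\epsilon\to\F_2^2$ which sends $H$ to $0$, every label to $(1,0)$ and every $a_j$ to $(0,1)$. It vanishes at no point, so the index is positive by Proposition \ref{real}.
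\end{proof}

\begin{rem}
The proposal of \cite{BDL} also fails for theories with equal left and right central charges. The holomorphic fields of the full theory $V_L\otimes\overline{V_L}$ form $V_L$, and its partition functions are the absolute squares of those of $V_L$. So the lattices in Theorem \ref{main} give counterexamples of this kind as well.
\end{rem}

The rank in Theorem \ref{main}(2) has to grow with $g$, because the theta series of degree $n$ determines a lattice of rank $n$. We do not decide whether there is a holomorphic counterexample without free fermions of central charge less than $24$. The conjecture of Johnson-Freyd \cite{J} on $E_{8,2}$ predicts one of central charge $31/2$.

\end{document}
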